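\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem*{mainthm}{Theorem 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{On the Neuwirth conjecture for twisted torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Neuwirth conjecture for all twisted torus knots with at least two positive full twists. We also prove it for any number of twists, of either sign, on $s$ strands of the $(p,q)$ torus knot when $3s<\min\{p,q\}$ or $s=p-1$. The difficult case is that of a knot which is primitive on one side of its natural genus two surface. We place such knots on other Heegaard surfaces, built from edge paths in the Farey graph and from polygonal paths in the plane.
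\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot with exterior $E(K)$. A closed surface $F\subset S^3$ containing $K$ is a \emph{Neuwirth surface} for $K$ if $F\cap E(K)$ is connected, incompressible and boundary incompressible. The model is a torus knot on the standard torus. In 1963 Neuwirth conjectured that every nontrivial knot has such a surface \cite{Ne}. Culler and Shalen proved that $E(K)$ always contains a separating essential surface with nonempty boundary \cite{CS}. The conjecture asks in addition for an integral slope and exactly two boundary components, and it is still open.

The conjecture is known for torus knots, cable knots and alternating knots. Ozawa and Rubinstein added Montesinos knots and several other classes; their paper \cite{OR} also surveys the subject. Most of these proofs produce an essential nonorientable spanning surface and take the boundary of its neighborhood. Dunfield showed that this approach cannot always succeed: he found a hyperbolic knot with no such spanning surface, and verified the conjecture for that knot by computer \cite{Du}. See \cite[Remark 5.19]{Ki} for a recent discussion.

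Dunfield's example is a twisted torus knot. For coprime positive integers $p,q$ and $1<s<p$, the \emph{twisted torus knot} $K(p,q;s,r)$ is obtained from the $p$-strand closed braid of the $(p,q)$ torus knot by inserting $r$ full twists into $s$ neighboring strands. In this notation the example is $K(5,17;4,-1)$. Every twisted torus knot lies on a genus two Heegaard surface, studied by Dean \cite{De}. If the knot has tunnel number two, this is a Neuwirth surface, by a lemma of Ozawa (see \cite[Section 1]{OR}). It is never a Neuwirth surface when the knot is primitive on one side. That happens for infinitely many knots with each value of $r$, for instance for all the knots $K(p,p+s;s,r)$. Our main result includes these primitive cases.

\begin{mainthm}
Let $K=K(p,q;s,r)$ be nontrivial, with $r\ne0$. If $r\ge2$, or $3s<\min\{p,q\}$, or $s=p-1$, then $K$ has a Neuwirth surface. Unless $K$ is a cable knot, it can be taken to be a Heegaard surface of $S^3$.
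\end{mainthm}

The remaining twisted torus knots are not settled here; see Section~\ref{s:future}.

The main tool is Lemma~\ref{l:transfer}. It modifies a Heegaard surface containing a punctured torus so as to add opposite full twists to two bands of that torus, while keeping track of all compressing disks. Repeating it moves the twisting along a path in the Farey graph, until the twisting is carried by a single strand and has no effect on the knot. The paths that work are the minimal ones, as in Floyd and Hatcher's classification of surfaces in punctured torus bundles \cite{FH}. Baker used surfaces in such bundles to find closed essential surfaces in Berge knot complements \cite{Ba}.

For $s=2$ and $s=p-1$ we use parallel tori joined by tubes. Such surfaces appear in the work of Eudave-Mu\~noz \cite{EM} and of Cho, McCullough and Seo \cite{CMS}. The description of $(1,1)$ knots by tightened paths in the punctured plane appears in Fr\'ias \cite{Fr}.

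Section~\ref{s:prelim} gives a criterion for a Heegaard surface to be a Neuwirth surface and develops the two constructions. Section~\ref{s:proof} proves Theorem 1 and a corollary. Section~\ref{s:future} lists some open questions.

\section{Background and preliminary lemmas}\label{s:prelim}

We identify the standard torus $T\subset S^3$ with $\R^2/\Z^2$. The curve of class $(p,q)$ winds $p$ times in the solid torus $W^+$ above $T$, and $q$ times in the solid torus $W^-$ below $T$. A \emph{slope} is a primitive vector of $\Z^2$ up to sign. We put $[a,b]=a_1b_2-a_2b_1$ and $\Delta(a,b)=|[a,b]|$. Two slopes span an edge of the Farey graph when $\Delta=1$.

\subsection{Tight curves}

Let $X$ be a handlebody, or a disjoint union of handlebodies. A union $\gamma$ of disjoint essential curves on $\partial X$ is \emph{tight} if every essential disk of $X$ meets $\gamma$ at least twice. A knot is \emph{doubly tight} if it is a nonseparating curve on a Heegaard surface of $S^3$ and is tight on both sides. Nontrivial torus knots are examples. In a genus two handlebody, a curve which is not tight is either primitive or lies on a solid torus summand. In both cases it represents a power of a primitive element.

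\begin{lemma}\label{l:neuwirth}
If $K$ is doubly tight on $F$, then $F$ is a Neuwirth surface for $K$.
\end{lemma}

\begin{proof}
The surface $F\cap E(K)$ is connected. A disk on either side which misses $K$ is inessential, so its boundary bounds a disk in $F$, and that disk cannot contain $K$. Thus $F\cap E(K)$ is incompressible. It is then boundary incompressible unless it is a boundary parallel annulus. A parallelism would give a disk meeting $K$ once.
\end{proof}

\begin{lemma}\label{l:glue}
Let $\gamma$ be a union of disjoint curves on the boundary of a handlebody $X$.

(a) Let $D$ be a union of disjoint disks in $X$, each meeting $\gamma$ twice. Cut $X$ along $D$ and close up $\gamma$ with an arc in each copy of each disk, obtaining $(X',\gamma')$. If $\gamma'$ is tight, so is $\gamma$.

(b) Suppose an annulus $A$ with core $a$, disjoint from $\gamma$, cuts $X$ into handlebodies $X_1\supset\gamma$ and $X_2$. If $a\cup\gamma$ is tight in $X_1$ and $a$ is tight in $X_2$, then $\gamma$ is tight in $X$.
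\end{lemma}

\begin{proof}
Suppose there is an essential disk meeting $\gamma$ at most once. Choose one, $E$, meeting $D$ or $A$ minimally. There are no circles of intersection. If there are arcs, at least two of them are outermost in $E$, so some outermost subdisk $E'$ misses $\gamma$.

In (a), we may assume that $E'$ meets $\gamma'$ at most once, in a closing arc. Hence $\partial E'$ bounds a disk $B\subset\partial X'$. By parity $\partial E'$ misses $\gamma'$. So does $B$, because the components of $\gamma'$ are essential. The part of $B$ in $\partial X$ is therefore a bigon between $\partial E$ and $\partial D$ which misses $\gamma$. This contradicts minimality.

In (b), an arc which is inessential in $A$ can be removed by boundary compressing $E$. So all arcs span $A$, and $E'$ meets $a\cup\gamma$ exactly once. This contradicts the hypothesis.

Thus $E$ lies in one of the pieces, where it is inessential. The disk that $\partial E$ bounds in the boundary of this piece misses $\gamma'$ in (a), and misses $a$ in (b). It therefore lies in $\partial X$, a contradiction.
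\end{proof}

\begin{lemma}\label{l:handle}
Let $U$ be a once-punctured torus in the boundary of a handlebody $Y$. Suppose a disk $E\subset Y$ meets $U$ in a single essential arc, disjoint from the curve $d\subset U$. If $d$ is tight in $Y$ cut along $E$, then every slope $c$ in $U$ with $\Delta(c,d)\ge2$ is tight in $Y$.
\end{lemma}

\begin{proof}
A regular neighborhood of $U\cup E$ is a product $U\times I$. Its frontier is an annulus whose core is parallel to $d$, and its complement is homeomorphic to $Y$ cut along $E$. By Lemma~\ref{l:glue}(b), it suffices to show that $c\cup d$ is tight in $U\times I$, with the two curves on opposite ends.

Both curves are primitive classes in $H_1(U)$. Suppose an essential disk meets $c\cup d$ at most once. If it is nonseparating, it misses one of the curves, and so has algebraic intersection $\pm\Delta(c,d)$ with the other. If it separates, each curve lies in one of two solid torus summands, and $\Delta(c,d)\le1$. Both are impossible.
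\end{proof}

\subsection{Level tori and paths in the plane}

Lift the unit squares to the universal cover of $\R^2\setminus\Z^2$ and restore their corners. The result is a simply connected square complex $\Omega$ in which every vertex link is a line. It is therefore CAT(0) \cite[Chapter II.5]{BH}. The dual graph of its squares is a tree. We call the vertices \emph{pegs}. Two pegs are in the same \emph{row} if they are joined by horizontal edges. A \emph{horizontal strip} is a lift of $\R\times[n,n+1]$. \emph{Columns} and \emph{vertical strips} are defined in the same way.

Join two pegs $P,Q$ by a path with no pegs in its interior, and let $\omega\colon I\to\R^2$ be its projection. The two arcs $t\mapsto(\pm\omega(t)/2,t)$ in $T\times I\subset S^3$ meet only at their ends, so they form a knot $K(P,Q)$. Any two such paths are homotopic through such paths, so the knot type depends only on $P$ and $Q$.

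A \emph{$(1,1)$ knot} is a knot that can be placed in $T\times I$ with one maximum and one minimum. Every such knot is some $K(P,Q)$: lift its two monotone arcs to $\R^2\times I$, starting from a common point, and translate each level so that their midpoint is the origin.

Moving $P$ along a horizontal edge replaces the lowest arc of the knot by the complementary arc of a horizontal circle. That circle bounds a disk in $W^-$, so the knot type does not change. Hence we may move $P$ anywhere in its row, and likewise $Q$ anywhere in its column.

A \emph{chain} is a sequence of pegs $P_0,\dots,P_m$ in which $P_{i-1}$ is joined to $P_i$ by a straight segment with primitive vector $a_i$. Let $\delta_i\in\R$ be the signed angle in $\Omega$ between the two segments at $P_i$. The corner at $P_i$ is \emph{taut} if $|\delta_i|\ge\pi$. It is a \emph{hairpin} if both segments leave $P_i$ into the same horizontal or vertical strip and cross the interiors of two different edges on its far side.

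A chain determines a Heegaard surface containing $K(P_0,P_m)$. Let $T_1,\dots,T_m$ be levels in $T\times I$, from bottom to top. Let $D_i\subset T$ be a small round disk centered at $\bar P_i/2$, where $\bar P_i\in\Z^2$ is the image of $P_i$. Since $a_i$ is primitive, $D_{i-1}$ and $D_i$ are disjoint. For $0<i<m$, remove $D_i$ from $T_i$ and $T_{i+1}$ and insert a vertical tube. Call the resulting surface $F$. Let the path run along its $i$th segment at the level $T_i$, and turn around $P_i$ on a small circle between $T_i$ and $T_{i+1}$. The knot then lies on $F$. It follows a closed geodesic of slope $a_i$ on $T_i$ and passes through each tube in two helices. It is nonzero in $H_1(F)$, hence nonseparating.

The cross-sectional disks of the tubes meet the knot twice. Cutting both sides of $F$ along them, as in Lemma~\ref{l:glue}(a), gives pairs $(X_i,\gamma_i)$ for $0\le i\le m$. The first is $(W^-,a_1)$ and the last is $(W^+,a_m)$. For the others, $X_i=(T\setminus\operatorname{int}D_i)\times I$.

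\begin{lemma}\label{l:corner}
If the corner at $P_i$ is taut or is a hairpin, then $\gamma_i$ is tight in $X_i$.
\end{lemma}

\begin{proof}
Move the center of $D_i$ to the origin, so that $\pi_1(X_i)$ acts on $\Omega$. The curve $\gamma_i$ runs once along $a_i$, up one helix, once along $a_{i+1}$, and down the other helix. So it lifts to a periodic zigzag $Z$ whose vectors are alternately $a_i$ and $a_{i+1}$, and whose angles are alternately $\delta_i$ and $-\delta_i$.

Suppose $\gamma_i$ is not tight. Then it is a power of a primitive element. Primitive elements are represented by simple closed curves on the punctured torus, so $\gamma_i$ preserves a straight line $L\subset\Omega$ which misses the pegs.

If the corner is taut, $Z$ is a geodesic, and $Z$ and $L$ are two axes of $\gamma_i$. They bound a flat strip \cite[II.2.13 and II.6.8]{BH}, whose interior contains no pegs. Hence $Z$ makes the angle $\pi$ on the same side at every peg. This is impossible, since its angles alternate in sign.

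If the corner is a hairpin, say in a horizontal strip, consider the tree whose vertices are the horizontal strips and whose edges are the horizontal edges of $\Omega$. The half-turn about the midpoint of a segment preserves $Z$, so every corner of $Z$ is a hairpin. Thus $Z$ determines a path in this tree without backtracking, which is the axis of $\gamma_i$. It crosses some edges upward and some downward. But $L$ crosses horizontal edges in only one direction, or not at all.
\end{proof}

\begin{prop}\label{p:oneone}
If $K(P,Q)$ is nontrivial, it is doubly tight.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:glue}(a) and~\ref{l:corner}, it suffices to find a chain from the row of $P$ to the column of $Q$ such that every corner is taut or a hairpin, the first segment crosses the interior of a horizontal edge, and the last segment crosses the interior of a vertical edge. The last two conditions make $a_1$ tight in $W^-$ and $a_m$ tight in $W^+$.

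Choose a horizontal strip $B$ with a side in the row of $P$, and a vertical strip $B'$ with a side in the column of $Q$, as close together as possible in the dual tree. If they shared a square, we could move $P$ and $Q$ to the ends of a vertical edge, and the knot would be trivial. So the shortest path from $B$ to $B'$ crosses edges $g_1,\dots,g_N$, with $g_1$ horizontal and $g_N$ vertical. By the choice of the strips, the side of $B$ opposite $g_1$ lies in the row of $P$, and the side of $B'$ opposite $g_N$ lies in the column of $Q$.

Consider the pairs $i<j$ such that $g_i$ is horizontal, $g_j$ is vertical, the horizontal edges among $g_1,\dots,g_i$ are crossed in alternating directions, and so are the vertical edges among $g_j,\dots,g_N$. The pair $(1,N)$ qualifies. Choose a pair with $j-i$ minimal.

\smallskip
\textbf{Step 1.} \emph{There is a geodesic from a peg on the far side of the horizontal strip before $g_i$ to a peg on the far side of the vertical strip after $g_j$, whose first segment crosses the interior of $g_i$ and whose last segment crosses the interior of $g_j$.}

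Suppose no horizontal edge is crossed between $g_i$ and $g_j$. In suitable coordinates $g_i=[0,1]\times\{0\}$ and $g_j=\{n\}\times[0,1]$, where $n=j-i$. The segment from $(-n,-1)$ to $(n+1,1)$ is then as required. The case in which no vertical edge is crossed is symmetric.

Otherwise let $g$ be the next horizontal edge after $g_i$. By minimality it is crossed in the same direction as $g_i$. So there is an edge $f$ on the far side of the strip before $g_i$ such that $f$ and $g$ span a parallelogram $\Pi$ with midline $g_i$. Define $f'$ and $\Pi'$ in the same way at $g_j$. Let $R$ consist of the half of $\Pi$ between $f$ and $g_i$, the squares between $g_i$ and $g_j$, and the half of $\Pi'$ between $g_j$ and $f'$. These form a disk whose vertex links are intervals embedded in the links of $\Omega$. Hence $R$ is embedded and convex \cite[II.4.14]{BH}.

Let $P_L,P_R$ be the left and right ends of $f$, and $Q_L,Q_R$ those of $f'$, as seen when travelling from $f$ to $f'$. A geodesic from an end of $f$ to an end of $f'$ begins with a straight segment across $\Pi$ to $g$. This crosses the interior of $g_i$ unless it is a side of $\Pi$, in which case we say that the geodesic \emph{starts badly}. We define \emph{ends badly} in the same way using $\Pi'$.

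Suppose a geodesic from $P_L$ and a geodesic from $P_R$ both start badly. They are disjoint, since a CAT(0) triangle cannot have two angles in $(0,\pi)$ with sum $\pi$. As $R$ is a disk, they end at $Q_L$ and $Q_R$ respectively. The corresponding statement holds for ending badly.

Now consider $[P_L,Q_R]$. If it starts badly, then neither geodesic from $P_R$ starts badly, and at most one of them ends badly. If it ends badly, then neither geodesic to $Q_L$ ends badly, and at most one of them starts badly. So in every case one of the four geodesics is as required.

\smallskip
\textbf{Step 2.} This geodesic is a chain with taut corners. Let $h_1,\dots,h_k=g_i$ be the horizontal edges among $g_1,\dots,g_i$. Since their directions alternate, consecutive ones are distinct edges on the same side of a strip. Prolong the chain backward by reflecting its initial peg in the midpoint of $h_{k-1}$, reflecting the new peg in the midpoint of $h_{k-2}$, and so on down to $h_1$. Each new segment has vector $(\text{odd},\pm2)$, and each new corner is a hairpin. The chain now starts in the row of $P$, and its first segment crosses $g_1$. Prolong it forward in the same way, using the vertical edges.
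\end{proof}

\subsection{Ribbons and Farey paths}

Let $U$ be $T$ minus a small open disk about the origin, and let $V=U\times[-1,1]$. The curve $\partial U\times\{0\}$ divides $\Sigma=\partial V$ into punctured tori $U^\pm$. A slope $c$ gives a curve $c\subset U\times\{0\}$ and curves $c^\pm\subset U^\pm$. It also gives a disk $E_c\subset V$, the product of $[-1,1]$ with the arc in $U$ of slope $c$. Let $\tau_c\colon V\to V$ be the right-handed full twist along $E_c$. If $\Delta(a,c)=1$, then $\tau_a$ and $\tau_c$ commute, and $\tau_a(c)$ is isotopic to $c$ in $V$.

A \emph{ribbon} is an orientation preserving embedding $\phi\colon V\to S^3$, up to isotopy. The standard ribbon $\phi_0$ is a product neighborhood of $U\subset T$, with $U^\pm\subset W^\pm$. We say that $\phi$ \emph{has type} $(x,y)$ if there is a Heegaard splitting $S^3=X^+\cup X^-$ such that:
\begin{itemize}
\item $X^+\cap\phi(V)=\phi(U\times[0,1])$ and $X^-\cap\phi(V)=\phi(U\times[-1,0])$;
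\item $\phi(c)$ is tight in $X^+$ whenever $\Delta(c,x)\ge2$;
\item $\phi(c)$ is tight in $X^-$ whenever $\Delta(c,y)\ge2$.
\end{itemize}
If both inequalities hold for $c$, the knot $\phi(c)$ is doubly tight. From now on $u=(0,1)$ and $v=(1,0)$. The ribbon $\phi_0$ has type $(u,v)$.

The next lemma uses Dean's surface.

\begin{lemma}\label{l:plumb}
Let $e=(1,k)$ with $k\ge2$, and let $r\ge2$. Then $\phi_0\tau_e^r$ has type $(u,e)$.
\end{lemma}

\begin{proof}
Regard $U$ as an annulus around $e$ together with a band along $u$. At a disk on this band, take the connected sum of $T$ with a second standard torus, which bounds solid tori $Y^\pm$. Reroute the band once along a curve of the second torus that winds $r$ times in $Y^+$ and once in $Y^-$. With the appropriate sign, this inserts $r$ full twists in the band, so the new ribbon is $\phi_0\tau_e^r$.

A meridian disk of $Y^-$ meets $U$ in one arc, and $e$ is tight in $W^-$. So Lemma~\ref{l:handle} gives the condition on the negative side.

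On the positive side, cut along an annulus parallel to a neighborhood of the new curve. One piece is a solid torus in which the annulus winds $r$ times. The other is $W^+$ with a one-handle over which the band runs once. Since $e$ is a longitude of $W^+$, this piece is a product $U\times I$. The annulus lies on the end opposite $U$. Its slope is $u$, since its core generates the kernel of $H_1(U)\to H_1(W^+)$. We conclude as in the proof of Lemma~\ref{l:handle}.
\end{proof}

\begin{lemma}\label{l:identity}
Let $[\mu,\zeta]=1$, $c=\mu+\zeta$, $d=\mu-\zeta$ and $h=\tau_\mu\tau_\zeta^{-1}$. Then $h(c^-)=c^+$ and $h(d^+)=d^-$, up to isotopy in $\Sigma$.
\end{lemma}

\begin{proof}
Cut $\Sigma$ along $\partial E_c$ to get a torus with two holes. The curves $c^+$ and $c^-$ each cross $\partial E_\mu$ and $\partial E_\zeta$ once, so these four curves divide the torus into four squares. Each of the pairs $c^+\cup c^-$ and $\partial E_\mu\cup\partial E_\zeta$ separates the holes. Hence the holes lie in diagonally opposite squares. For one sign $\epsilon$, the curves $\tau_\mu^\epsilon(c^+)$ and $\tau_\zeta^\epsilon(c^-)$ are both cores of the annulus complementary to a diagonal circle through the two holes. So $c^+$ is $h(c^-)$ or $h^{-1}(c^-)$.

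Linking numbers decide between the two. For $\phi_0$ we have $\operatorname{lk}(a^+,b)=a_1b_2$, so $\operatorname{lk}(c^+,b)-\operatorname{lk}(c^-,b)=[c,b]$. The twist $\tau_x$ adds $[x,a][x,b]$ to $\operatorname{lk}(a^\pm,b)$. Thus $h^{\pm1}$ adds
\[
\pm\big([\mu,c][\mu,b]-[\zeta,c][\zeta,b]\big)=\pm[c,b]
\]
to $\operatorname{lk}(c^-,b)$, and so $h(c^-)=c^+$. Applying this to the pair $(\zeta,-\mu)$ gives $h^{-1}(d^-)=d^+$.
\end{proof}

An oriented Farey edge $(\mu,\zeta)$ is \emph{admissible} for $(x,y)$ if, with signs chosen so that $[\mu,\zeta]=1$, we have
\[
\Delta(\mu+\zeta,x)\ge2\qquad\text{and}\qquad\Delta(\mu-\zeta,y)\ge2.
\]
Reversing the edge exchanges the slopes $\mu+\zeta$ and $\mu-\zeta$.

\begin{lemma}\label{l:transfer}
Suppose $\phi$ has type $(x,y)$, $[\mu,\zeta]=1$, and $(\mu,\zeta)$ is admissible for $(x,y)$. Then $\phi\tau_\mu\tau_\zeta^{-1}$ has type $(\mu-\zeta,\mu+\zeta)$.
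\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{l:identity} and identify $V$ with $\phi(V)$. Let $Z^\pm$ be the closure of $X^\pm\setminus V$, so that $(Z^\pm,U^\pm)\cong(X^\pm,U)$. By admissibility, $c^+$ is tight in $Z^+$ and $d^-$ is tight in $Z^-$.

Write $V$ as the union of a collar $\Sigma\times I$ and a smaller copy of $V$, and let $h$ act on the smaller copy. After an isotopy of $h$, an annular neighborhood $N$ of $c^+=h(c^-)$ lies in $U^+\cap h(U^-)$. Let $\Sigma'$ be the closure of $\Sigma\setminus N$, and put
\[
Y^-=Z^+\cup(N\times I)\cup h(U\times[-1,0]),\qquad
Y^+=Z^-\cup(\Sigma'\times I)\cup h(U\times[0,1]).
\]
These cover $S^3$ and meet in their common boundary, which contains $h(U\times\{0\})$.

The manifold $Y^-$ is obtained from $Z^+$ by attaching $U\times I$ along an annulus of slope $c$. The arc of slope $c$ gives a disk in $U\times I$ which misses this annulus, and cutting along it returns $(Z^+,c^+)$. So $Y^-$ is a handlebody. By Lemma~\ref{l:handle}, every slope $b$ with $\Delta(b,c)\ge2$ is tight in it.

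The surface $\Sigma'$ is $U^-$ with a band attached, whose cocore is the arc $\mu^+\cap\Sigma'$. The piece $h(U\times[0,1])$ is a collar on $h(U^+)\subset\Sigma'$. Hence $Y^+$ is $Z^-$ with a one-handle attached, and the new copy of $U$ in its boundary is identified with $h(U^+)$. This is a neighborhood of the curves $h(d^+)=d^-$ and $h(\mu^+)=\tau_\zeta^{-1}(\mu^+)$. Put these two curves, $c^+$ and $\mu^+$ simultaneously in minimal position on $\Sigma$. Then $d^-$ misses $\mu^+$. The curve $h(\mu^+)$ meets $\mu^+$ exactly once, because $\partial E_\zeta$ does. So the cocore of the one-handle meets $h(U^+)$ in a single essential arc disjoint from $d^-$, and cutting along it returns $(Z^-,d^-)$. By Lemma~\ref{l:handle}, every slope $b$ with $\Delta(b,d)\ge2$ is tight in $Y^+$.
\end{proof}

An edge path $\mu_0,\dots,\mu_n,\mu_{n+1}$ in the Farey graph, with $n\ge1$, is \emph{good} if $\Delta(\mu_{i-1},\mu_{i+1})\ge2$ for $1\le i<n$ and $\Delta(\mu_{n-1},\mu_{n+1})\ge3$.

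\begin{lemma}\label{l:farey}
If $\Delta(e,\kappa)\ge3$, there is a good path from $e$ to $\kappa$ along the boundary of the union of the Farey triangles crossed by the geodesic from $e$ to $\kappa$.
\end{lemma}

\begin{proof}
The boundary consists of two edge paths from $e$ to $\kappa$. At an intermediate vertex $\mu_i$ of either path, $\Delta(\mu_{i-1},\mu_{i+1})$ is the number of these triangles containing $\mu_i$, which is at least two. Since $\Delta(e,\kappa)\ge3$, there are at least three triangles. The last three share a vertex adjacent to $\kappa$. Take the path through that vertex.
\end{proof}

\begin{prop}\label{p:path}
Let $\mu_0,\dots,\mu_{n+1}=\kappa$ be a good path, and let $\phi$ have type $(x,y)$. Suppose that $r>0$ and $(\mu_0,\mu_1)$ is admissible for $(x,y)$, or that $r<0$ and $(\mu_1,\mu_0)$ is admissible for $(x,y)$. Then the knot $\phi\tau_{\mu_0}^r(\kappa)$ is doubly tight.
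\end{prop}

\begin{proof}
Put $h_i=\tau_{\mu_{i-1}}\tau_{\mu_i}^{-1}$. Then
\[
\tau_{\mu_0}^r=h_1^r\,h_2^r\cdots h_n^r\,\tau_{\mu_n}^r .
\]
Since $\Delta(\mu_n,\kappa)=1$, the knot is isotopic to $\phi h_1^r\cdots h_n^r(\kappa)$.

Choose signs so that $[\mu_{i-1},\mu_i]=1$. Then $\mu_{i-1}+\mu_{i+1}=m_i\mu_i$, where $|m_i|=\Delta(\mu_{i-1},\mu_{i+1})$. For $c_i=\mu_{i-1}+\mu_i$ and $d_i=\mu_{i-1}-\mu_i$ we compute
\[
\Delta(c_i,d_i)=2,\qquad \Delta(c_{i+1},d_i)=\Delta(d_{i+1},c_i)=|m_i|\ge2 .
\]
Apply Lemma~\ref{l:transfer} to the factors $h_i^{\pm1}$ one at a time, from left to right. The hypothesis allows the first application. After a factor $h_i$ the type is $(d_i,c_i)$, and after a factor $h_i^{-1}$ it is $(c_i,d_i)$. The first equation above allows us to repeat that factor, and the second allows us to pass to the next edge. Finally, $\Delta(\kappa,c_n)=|m_n+1|$ and $\Delta(\kappa,d_n)=|m_n-1|$ are both at least two.
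\end{proof}

Lemma~\ref{l:farey} does not apply when only two strands are twisted. For that case we return to level tori.

\begin{lemma}\label{l:two}
Let $\Delta(a,b)=1$, with all four coordinates of $a$ and $b$ at least two. Then $\phi_0\tau_{a-b}^r(a+b)$ is doubly tight for every $r\ne0$.
\end{lemma}

\begin{proof}
Draw $a$ and $b$ on $T$ crossing once. Let $L_m$ be the link obtained by replacing the crossing with $m$ half twists between the two coherently oriented strands. Then $L_0$ is the torus knot $a+b$, and our knot is $L_{2r}$. Let $\epsilon$ be the sign of $r$. The link $L_\epsilon$ consists of $a$ and $b$ on two different levels.

Arrange that its components run one directly above the other for a short stretch. Insert the remaining $n=2|r|-1$ half twists there, each on its own vertical tube joining the two levels. This puts $L_{2r}$ on a Heegaard surface. One side consists of $W^-$, $W^+$ and $n$ one-handles. Cutting the one-handles leaves the curves $a$ and $b$ on the two solid tori. So the knot is nonseparating, and it is tight on this side by Lemma~\ref{l:glue}(a).

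On the other side, the vertical rectangle between two consecutive tubes is a disk which, after a small perturbation, meets the knot twice. Cutting along these $n-1$ disks merges the tubes into one, and the closed up curve makes one half twist on it. This is the pair obtained when $n=1$. It is the pair $(X_1,\gamma_1)$ for a chain $P_0,P_1,P_2$ with vectors $a$ and $b$, in some order, and with $K(P_0,P_2)=L_{2\epsilon}$.

If $|\delta_1|<\pi$, the three pegs span a flat triangle of area $1/2$, and so $L_{2\epsilon}=L_0$. But the Conway polynomials of these knots differ by $\pm z\nabla_{L_\epsilon}(z)$. This is nonzero, because $L_\epsilon$ has linking number $a_1b_2$ or $a_2b_1$. So the corner is taut, and Lemmas~\ref{l:corner} and~\ref{l:glue}(a) finish the proof.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

The cabling torus of a cable knot is a Neuwirth surface. By Lemma~\ref{l:neuwirth}, Theorem 1 therefore follows from the next statement.

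\begin{thm}\label{t:main}
A nontrivial knot $K=K(p,q;s,r)$ with $r\ne0$ is doubly tight or a cable knot in each of the following cases:

(a) $s=p-1$;

(b) $3s<\min\{p,q\}$;

(c) $r\ge2$.
\end{thm}

We first reduce to certain congruence classes of $s$. Dean shows that $K$ is a nonseparating curve on a genus two Heegaard surface with the following properties \cite[Theorem 3.4]{De}:
\begin{itemize}
\item $K$ is primitive on the inside if and only if $s\equiv\pm1$ or $\pm q\pmod p$;
\item $K$ is primitive on the outside if and only if either $q=1$, or $|r|=1$ and $s\equiv\pm1$ or $\pm p\pmod q$.
\end{itemize}
Suppose $K$ is primitive on neither side. Then either it is tight on both sides, or it lies on the boundary of a solid torus and winds at least twice around it. In the second case it is a torus knot or a cable knot. If $q=1$, the braid destabilizes to that of a torus knot. So we may assume that one of Dean's congruences holds.

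Next we describe $K$ by a ribbon. Draw $\kappa=(p,q)$ as a straight curve on $T$ missing the origin. The twisting takes place along a vertical segment of length $s/p$ issuing from the origin, either upward or downward. We may slide the other end of this segment in the direction of $\kappa$, as long as the segment stays embedded. If $s<q$, it can be made horizontal. Rotating $S^3$ so as to exchange $W^+$ and $W^-$ then gives
\begin{equation}\label{e:sym}
K(p,q;s,r)=K(q,p;s,r).
\end{equation}
If $q=kp\pm s$, the end can be slid to the lattice point $e=(1,k)$. The triangle swept out has embedded interior because $s<p$. Hence
\begin{equation}\label{e:ribbon}
K(p,kp\pm s;s,r)=\phi_0\tau_e^r(\kappa),\qquad e=(1,k),\quad \kappa=pe\pm su .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
The meridian of $T$ containing the twisting segment meets one further strand of the torus knot. Leave a short arc of that strand on $T$, and push the rest of the knot to a parallel torus inside $W^+$. The full twists can now be performed by Dehn twists of the inner torus. The result consists of an arc on each torus and two vertical arcs, so it is a $(1,1)$ knot. Apply Proposition~\ref{p:oneone}.
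\end{proof}

\begin{proof}[Proof of (b)]
Here $s$ is not congruent to $\pm1$ modulo $p$ or $q$. By \eqref{e:sym} we may assume that $q=kp+\epsilon s$, where $\epsilon=\pm1$ and $k\ge1$. We use \eqref{e:ribbon}. The Farey neighbors of $e$ on the side of $\kappa$ are
\[
A_i=ie+\epsilon u=(i,\,ik+\epsilon),
\]
and $\kappa$ lies between $A_j$ and $A_{j+1}$, where $j=\lfloor p/s\rfloor\ge3$. If $k=1$ and $\epsilon=-1$, then $p=q+s>4s$, so $j\ge4$. In all cases, both coordinates of $A_i$ are at least two for $i\ge j-1$.

If $s=2$, then $\kappa=A_j+A_{j+1}$, and Lemma~\ref{l:two} applies. If $s\ge3$, take the good path of Lemma~\ref{l:farey}. Its first edge joins $e$ to $A_i$, where $i$ is $j$ or $j+1$. The slopes $e\pm A_i$ are $A_{i+1}$ and $A_{i-1}$. So this edge is admissible for $(u,v)$ in both directions, and Proposition~\ref{p:path} applies.
\end{proof}

\begin{proof}[Proof of (c)]
We proceed in three steps.

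\smallskip
\textbf{Step 1.} \emph{Pretzel surfaces.} Let $e=(1,k)$ and $A=e+u$. The surface $\phi_0(U)$ is a plumbing of two unknotted annuli with cores $e$ and $u$. It is therefore the standard Seifert surface of a pretzel knot with three odd bands, and $E_u$, $E_e$ and $E_A$ cut these bands. The same remains true after any twisting along these three disks. Each of the curves $u,e,A$ runs over two of the bands, so their three framings determine the twisting of the bands. Thus the framings determine the surface, together with these curves, up to isotopy.

For $\phi_0\tau_e^r$, the framings of $e$, $A$ and $u$ are
\begin{equation}\label{e:framings}
k,\qquad k+r+1,\qquad r.
\end{equation}
Put $e'=(1,k+1)$ and $A'=(1,k)$. For $\phi_0\tau_{e'}^{r+1}\tau_{A'}^{-1}$, the framings of $e'$, $A'$ and $A'-e'$ are again \eqref{e:framings}. Let $x\mapsto x'$ be the linear map taking $e,A$ to $e',A'$. It preserves $\Delta$, and for every slope $\kappa$ we have
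\begin{equation}\label{e:second}
\phi_0\tau_e^r(\kappa)=\phi_0\tau_{e'}^{r+1}\tau_{A'}^{-1}(\kappa').
\end{equation}

\smallskip
\textbf{Step 2.} \emph{Let $k\ge1$ and $r\ge1$, and let $0<s<p$ be coprime. If $\phi_0\tau_e^r(pe+su)$ is nontrivial, it is doubly tight.}

Put $\kappa=pe+su$, $A_i=ie+u$ and $j=\lfloor p/s\rfloor\ge1$. If $s=1$, the knot is a torus knot. If $s=2$, use the proof of (a) when $p=3$, and Lemma~\ref{l:two} with $A_j$ and $A_{j+1}$ when $p\ge5$. So let $s\ge3$, and take the good path $e=\mu_0,\dots,\mu_{n+1}=\kappa$ of Lemma~\ref{l:farey}. Then $\mu_1=A_i$ for some $i\ge1$.

Case 1: $i\ge2$. We have $[e,A_i]=1$ and
\[
\Delta(e+A_i,u)=i+1\ge2,\qquad \Delta(e-A_i,v)=(i-1)k+1\ge2 .
\]
So $(\mu_0,\mu_1)$ is admissible for $(u,v)$, and Proposition~\ref{p:path} applies.

Case 2: $i=1$, that is, $\mu_1=A$. By Lemma~\ref{l:plumb}, the ribbon $\psi=\phi_0\tau_{e'}^{r+1}$ has type $(u,e')$. By \eqref{e:second}, the knot is $\psi\tau_{A'}^{-1}(\kappa')$.

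If $n=1$, then $\Delta(A',\kappa')=1$, so the knot is $\psi(\kappa')$. It is doubly tight, because $\Delta(\kappa',u)=p$ and $\Delta(\kappa',e')=s$.

If $n\ge2$, then $\mu_1',\dots,\mu_{n+1}'$ is a good path from $A'$ to $\kappa'$. The vertex $\mu_2$ is a neighbor of $A$ lying between $A$ and $e$. So $\mu_2=mA+e$, where $m=\Delta(\mu_0,\mu_2)\ge2$. We have $[\mu_2',-A']=1$ and
\[
\Delta(\mu_2'-A',u)=m,\qquad \Delta(\mu_2'+A',e')=m+1 .
\]
So $(\mu_2',\mu_1')$ is admissible for $(u,e')$, and Proposition~\ref{p:path} applies with exponent $-1$.

\smallskip
\textbf{Step 3.} Now let $r\ge2$. By Dean's criterion and part (a), we may assume that $q=kp\pm s$ with $k\ge0$, so that \eqref{e:ribbon} holds.

If $k\ge2$, then $K$ is doubly tight by Lemma~\ref{l:plumb}, since $\Delta(\kappa,u)=p$ and $\Delta(\kappa,e)=s$. If $k=0$, then exchanging $W^+$ and $W^-$ turns $K$ into $\phi_0\tau_u^r(q,p)$, which is the $(q,p+rq)$ torus knot. If $q=p+s$, apply Step 2.

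It remains to consider $q=p-s$, where $e=(1,1)$. Exchanging $W^+$ and $W^-$ turns $K$ into $\phi_0\tau_e^r(qe+su)$. If $q>s$, apply Step 2. Otherwise $q<s$. By \eqref{e:framings}, interchanging the curves $e$ and $u$ has the effect of interchanging $k$ and $r$. Hence
\[
K=\phi_0\tau_f(sf+qu),\qquad f=(1,r),
\]
and Step 2 applies again.
\end{proof}

Since our surfaces bound handlebodies, we also obtain a splitting of the knot group and a Haken surgery.

\begin{cor}
Let $K$ be as in Theorem 1, and neither a torus knot nor a cable knot. Then, for some $g\ge2$, the group of $K$ is an amalgam of two free groups of rank $g$ along a free group of rank $2g-1$. Moreover, some integral surgery on $K$ contains a separating incompressible surface of genus $g-1$.
\end{cor}

\begin{proof}
The knot is doubly tight on a Heegaard surface $F$. Its genus $g$ is at least two, since $K$ is not a torus knot. Van Kampen's theorem and Lemma~\ref{l:neuwirth} give the amalgam. Surgery along the slope of $F$ is the union of the two handlebodies, each with a two-handle attached along $K$. By Jaco's handle addition lemma \cite{Ja}, attaching a two-handle to a handlebody, along a curve whose complement in the boundary is incompressible, gives a manifold with incompressible boundary.
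\end{proof}

\section{Directions for future research}\label{s:future}

Theorem 1 omits the knots with $r\le1$ and $\min\{p,q\}/3\le s\le p-2$. By the reduction at the start of Section~\ref{s:proof}, only those satisfying one of Dean's congruences are in question, and Step 2 above covers the knots $K(p,kp+s;s,1)$ among them. Our argument does not reach all the others. For example, for $K(2s+1,3s+2;s,1)$ with $s\ge3$, the path of Lemma~\ref{l:farey} begins with the edge from $(1,2)$ to $(2,3)$. This edge is not admissible for $(u,v)$, because the curve $(1,1)$ is tight in neither solid torus.

Lemma~\ref{l:transfer} makes no assumption on how the ribbon is embedded, so it can also be applied when twists are inserted along many disks. This suggests a broader test of the conjecture.

\medskip
\noindent\textbf{Question}: Does every tunnel number one knot have a Neuwirth surface?
\medskip

One can also ask how efficient our surfaces are. Each use of Lemma~\ref{l:transfer} raises the genus by one, so the surface of Proposition~\ref{p:path} has genus $1+n|r|$ when $\phi=\phi_0$. We do not know whether the minimal genus of a Neuwirth surface for these knots must grow with $n$.

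\begin{thebibliography}{99}

\bibitem{Ba} K. L. Baker, \emph{Closed essential surfaces in the complements of large volume Berge knots}, preprint (2005).

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CMS} S. Cho, D. McCullough and A. Seo, \emph{Arc distance equals level number}, Proc. Amer. Math. Soc. \textbf{137} (2009).

\bibitem{CS} M. Culler and P. B. Shalen, \emph{Bounded, separating, incompressible surfaces in knot manifolds}, Invent. Math. \textbf{75} (1984).

\bibitem{De} J. C. Dean, \emph{Small Seifert-fibered Dehn surgery on hyperbolic knots}, Algebr. Geom. Topol. \textbf{3} (2003), 435--472.

\bibitem{Du} N. M. Dunfield, \emph{A knot without a nonorientable essential spanning surface}, Illinois J. Math. \textbf{60} (2016); arXiv:1509.06653.

\bibitem{EM} M. Eudave-Mu\~noz, \emph{Incompressible surfaces and $(1,1)$-knots}, J. Knot Theory Ramifications \textbf{15} (2006); arXiv:math/0201121.

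\bibitem{FH} W. Floyd and A. Hatcher, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. \textbf{13} (1982).

\bibitem{Fr} J. Fr\'ias, \emph{On a parameterization of $(1,1)$-knots}, arXiv:2108.04404.

\bibitem{Ja} W. Jaco, \emph{Adding a 2-handle to a 3-manifold: an application to property R}, Proc. Amer. Math. Soc. \textbf{92} (1984).

\bibitem{Ki} T. Kindred, \emph{How natural of a geometric operation is Murasugi sum?}, arXiv:2609.13093.

\bibitem{Ne} L. Neuwirth, \emph{Interpolating manifolds for knots in $S^3$}, Topology \textbf{2} (1963).

\bibitem{OR} M. Ozawa and J. H. Rubinstein, \emph{On the Neuwirth conjecture for knots}, Comm. Anal. Geom. \textbf{20} (2012); arXiv:1103.2576.

\end{thebibliography}
\end{document}
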